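\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Z{\mathbb{Z}}
\def\EH{\mathit{EH}}
\def\SFH{\mathit{SFH}}
\def\tb{\operatorname{tb}}
\def\rot{\operatorname{rot}}
\def\Spinc{\mathrm{Spin}^c}

\begin{document}

\title{Link concordance and the genus of components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Every knot is a component of an eight-component link which is
  topologically concordant to a split link, but in which no smooth
  concordance lowers the Seifert genus of that knot.  With more
  components, all the knot types can be prescribed and none of their
  genera can be lowered.  In particular, every nontrivial slice knot,
  even one with Alexander polynomial one, is the knot type of all
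  components of a topologically slice link that is not smoothly
  concordant to any link having an unknotted component.  The proofs
  use contact classes and cobordism maps in sutured Floer homology.
\end{abstract}

\maketitle

\section{Introduction}

Which knots can be prevented from becoming simpler under concordance
by linking them with other knots?  A slice knot by itself is concordant
to the unknot.  Cochran \cite{Cochran} and Cochran--Orr
\cite{Cochran-Orr} found links with slice components which are not
topologically concordant to links with unknotted components.  Cha and
Ruberman showed that the same thing can happen for purely smooth
reasons:

\begin{theorem}[{\cite[Theorem~1.2]{Cha-Ruberman}}]
  \label{theorem:CR}
  Some topologically slice link has smoothly slice components,
  although every link smoothly concordant to it has a knotted
  component.
\end{theorem}

Davis and Park \cite{Davis-Park} later constructed links with slice
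components, none of which can be unknotted by a concordance.  Their
obstruction is topological, so their links are not topologically
slice.  All of these examples use specially chosen components.  The
obstructions come from the homology of cyclic covers of a component,
and vanish when that component has Alexander polynomial one.

We show that the component can be any knot.  We also strengthen the
conclusion: its Seifert genus $g$ cannot drop at all.

\begin{theorem}
  \label{theorem:main}
  For every knot $K$ there is a link $L=K\cup U_1\cup\cdots\cup U_7$
  with the following properties:
  \begin{enumerate}
  \item Each $U_i$ is unknotted.
  \item $L$ is topologically concordant to the split union of $K$ and
    an unlink.
  \item If $L$ is smoothly concordant to a link with first component
    $K'$, then $g(K')\ge g(K)$.
  \end{enumerate}
\end{theorem}

The bound in (3) is attained by $L$ itself.  The same can be arranged
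for all components at once.

\begin{theorem}
  \label{theorem:all}
  Let $n\ge 69$ and let $K_1,\ldots,K_n$ be arbitrary knots.  There is
  a link $L$ with the following properties:
  \begin{enumerate}
  \item The components of $L$ have the knot types $K_1,\ldots,K_n$.
  \item $L$ is topologically concordant to the split union of
    the~$K_i$.
  \item If $L$ is smoothly concordant to $K_1'\cup\cdots\cup K_n'$,
    then $g(K_i')\ge g(K_i)$ for every~$i$.
  \end{enumerate}
\end{theorem}

Taking the $K_i$ equal gives a strengthening of
Theorem~\ref{theorem:CR} which also has the conclusion of Davis and
Park.

\begin{corollary}
  Let $K$ be any nontrivial smoothly slice knot.  There is a
  topologically slice link, all of whose components are copies of $K$,
  which is not smoothly concordant to a link with even one unknotted
  component.
\end{corollary}

We do not claim that the numbers $8$ and $69$ are optimal.  The papers
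\cite{Cha-Ruberman,Davis-Park} contain two-component examples and
statements about prescribed Alexander polynomials, and our theorems do
not subsume those.  Other related work includes the Floer theoretic
obstructions to concordance of knots in homology spheres
\cite{Levine,Hom-Levine-Lidman}, and the theorem of Daniels
\cite{Daniels} that adding a braid axis makes a link minimal under
\emph{ribbon} concordance.

To prove Theorem~\ref{theorem:main}, we follow a concordance by its
reverse, as Zemke did for ribbon concordances \cite{Zemke}, and show
that the induced map fixes a contact class which detects $g(K)$.  This
is automatic for a certain Legendrian unknot in an overtwisted
3-sphere, and we pass the property from that unknot to $K$ through two
Legendrian graphs.  A link concordance does not carry graphs along.  We
therefore replace each graph by a knot which is topologically trivial
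up to concordance, but remembers the contact class of the graph.  That
step rests on Rudolph's observation \cite{Rudolph} that topologically
slice Whitehead doubles can have nonnegative Thurston--Bennequin
number.  The machinery is due to Honda--Kazez--Mati\'c
\cite{HKM-contact,HKM-TQFT}, Juh\'asz
\cite{Juhasz-decomposition,Juhasz-cobordism}, and Juh\'asz--Zemke
\cite{Juhasz-Zemke}.

Section~\ref{section:obstructions} develops the obstruction.
Section~\ref{section:examples} constructs the links of
Theorem~\ref{theorem:main}, and Section~\ref{section:all} deduces
Theorem~\ref{theorem:all}.

\section{Contact classes preserved by concordance}
\label{section:obstructions}

Links are ordered and oriented, and topological concordances are
locally flat.  We use the convex surface theory of \cite{Honda}.  For a
balanced sutured manifold $(M,\gamma)$ put
$S(M)=\SFH(-M,-\gamma;\Z_2)$.  It is a direct sum over relative
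$\Spinc$ structures.  We need the following known facts.

\begin{enumerate}
\item[(F1)] A contact structure on $M$ with convex boundary and
  dividing set $\gamma$ has a class $\EH\in S(M)$, lying in the summand
  of its plane field.  The class is zero if the structure is
  overtwisted.  If $M$ is a standard neighborhood of a Legendrian
  graph, then $S(M)\cong\Z_2$ is generated by $\EH$
  \cite{HKM-contact}.

\item[(F2)] If $M\subset\operatorname{int}M'$, a contact structure on
  $M'-\operatorname{int}M$ inducing the given sutures defines a
  \emph{gluing map} $S(M)\to S(M')$.  Gluing maps respect composition
  and take $\EH$ to $\EH$.  They take the summand of a $\Spinc$
  structure into the summand of its extension by the contact planes.
  The map for a contact 1-handle is an isomorphism
  \cite{HKM-TQFT,Juhasz-Zemke}.  We use the version of
  \cite{Juhasz-Zemke}, in which boundary components of $M$ may be
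  filled in.

\item[(F3)] Let $\Sigma\subset M$ be a well-groomed convex surface
  whose dividing arcs cut off disjoint half-disks.  The gluing map from
  $M$ cut along $\Sigma$ to $M$ is injective
  \cite[Section~6]{HKM-contact}, \cite[Section~6]{HKM-TQFT}.  Its image
  lies in the sum of the outer $\Spinc$ summands, which has the same
  dimension as the domain \cite[Theorem~1.3]{Juhasz-decomposition}.
  Hence the image is exactly that sum.  Applying injectivity along a
  hierarchy \cite{Gabai}, one obtains a contact structure with
  $\EH\ne0$ on any taut balanced sutured manifold.

\item[(F4)] Let $A$ be an annulus, and give each boundary torus of
  $A\times S^1$ two sutures in the $S^1$ direction.  Then
  $S(A\times S^1)$ is spanned by the classes of the $S^1$-invariant
  contact structures, which are specified by dividing sets on $A$
  \cite[Section~7]{HKM-TQFT} (see also \cite{Mathews}).
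\end{enumerate}

For a Legendrian link or graph $X$ in a contact 3-sphere, $S(X)$ and
$\EH(X)$ refer to the \emph{exterior} of a standard neighborhood
of~$X$.

\subsection*{Sutured Floer homology of link exteriors}

Let $E$ be the exterior of a link.  We give each boundary torus two
parallel sutures, of slope $n\in\Z-\{0\}$ (the class $n\mu+\lambda$) or
$\infty$ (the class $\mu$).  The \emph{weight} of the slope is $|n|$ or
$1$, respectively.  Chern classes are taken relative to the
translation invariant trivialization on the tori.

Suppose the linking numbers vanish, and let $\Sigma$ be a possibly
disconnected Seifert surface for the link.  Grade $S(E)$ by
$a=\pm\langle c_1,[\Sigma]\rangle$.  We fix the sign so that the class
$\EH$ of a Legendrian link whose components have $\tb<0$ has grading
equal to the total rotation number.  If the weights are $w_i$, the
adjunction inequality \cite[Theorem~4.1]{Juhasz-polytope} says that
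$S(E)$ is supported in the range
\begin{equation}
  \label{equation:adjunction}
  |a|\le -\chi(\Sigma)+\sum_i w_i.
\end{equation}
We call the right side the \emph{top grading}.

Consider a change of slope on one torus of one of the forms
\begin{equation}
  \label{equation:slopes}
  -2\to-3,\qquad -2\to\infty,\qquad \infty\to2,\qquad 2\to1.
\end{equation}
It is realized by attaching either of two basic slices.  Let $v$ and
$v'$ be the classes of the old and new sutures, oriented so that their
$\mu$-coefficients are the weights $w$ and $w'$.  The two slices have
relative Euler classes dual to $\pm(v'-v)$, so their gluing maps shift
$a$ by $\pm(w'-w)$.  We call the one with shift $w'-w$
\emph{positive}.  It takes the top grading to the top grading.  The
next lemma is a grading argument of a familiar kind; compare
\cite{Etnyre-VelaVick-Zarev,Li-Ye}.

\begin{lemma}
  \label{lemma:slices}
  For each change in \eqref{equation:slopes}, the gluing map of the
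  positive slice is injective in the top grading.
\end{lemma}

\begin{proof}
  A basic slice is a bypass attachment, and the three gluing maps of a
  bypass triangle form an exact triangle.  This theorem is due to
  Honda; see \cite[Theorem~6.2]{Etnyre-VelaVick-Zarev} and
  \cite{Leigon-Salmoiraghi}.  So the kernel of our map is the image of
  the map of a basic slice from $v''=v-v'$ to $v$.  In the four cases
  $v''$ has slope $\infty$, $-1$, $1$, $\infty$, and thus has weight
  one.

  Two consecutive bypasses of the triangle have overtwisted union,
  whereas slices $v''\to v\to v'$ of equal sign would form a basic
  slice.  Hence the preceding slice has the sign opposite to ours, and
  it shifts $a$ by $-(w-(w-w'))=-w'$.  Let $c$ be $-\chi(\Sigma)$ plus
  the weights of the other tori.  By \eqref{equation:adjunction}, the
  kernel lies in gradings at most $c+1-w'$, which is less than $c+w$.
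\end{proof}

The exterior $W$ of a smooth link concordance in a homology cobordism,
with product sutures along the annuli, is a sutured cobordism.  By
\cite{Juhasz-cobordism,Juhasz-Zemke} it induces a map on $S$, and these
maps and the gluing maps are values of a single functor.

By a \emph{doubled concordance} of a link in $S^3$ we mean such a
concordance starting at the link, followed by its reflection.  Tubular
neighborhoods of the annuli are chosen symmetrically.  A doubled
concordance restricts to one of each sublink.  We write $f$ for the
endomorphism it induces on the exterior of any nonempty sublink, with
any slopes.

\begin{lemma}
  \label{lemma:maps}
  \leavevmode
  \begin{enumerate}
  \item Concordance maps preserve $c_1$, and $f$ preserves each
    $\Spinc$ summand.
  \item $f$ commutes with the gluing maps that attach collars to
    boundary tori or fill components back in.
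  \item For an unknot with slope $1$, the map $f$ is the identity of
    $S(E)\cong\Z_2$.
  \item Consider a doubled concordance of $K\cup C$, where $C$ is an
    unknot in a ball disjoint from the knot $K$.  The map $f$ for $K$
    is unchanged by $(\pm1)$-surgery along the annulus of~$C$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) The map is a sum over relative $\Spinc$ structures on $W$.  If
  $Z\subset\partial W$ is the part along the annuli, $H^2(W,Z)$
  restricts isomorphically to $H^2(E,\partial E)$ at both ends.  Thus
  $c_1$ is preserved.  The latter group is torsion free, so $c_1$
  determines the $\Spinc$ structure.

  (2) Let $N$ be the attached piece.  Both composites are induced by
  the sutured cobordism $W\cup(N\times[0,1])$, with the same contact
  structure on its side boundary.

  (3) After $1$-surgery along the annulus, $f$ is the map on
  $\widehat{\mathit{HFK}}$ of a concordance from the unknot to itself
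  in a homology $S^3\times[0,1]$.  Such maps are nonzero
  \cite{Juhasz-Marengon}.

  (4) Let $W$ and $W'$ be the exteriors of the annulus of $K$ before
  and after the surgery.  Exchanging them if necessary, assume the
  coefficient is $-1$.  Then $W$ followed by a $(-1)$-framed 2-handle
  along $C$ is diffeomorphic to the same handle followed by $W'$.  Thus
  $W\#\overline{\mathbb{CP}}{}^2\cong W'\#\overline{\mathbb{CP}}{}^2$
  relative to the boundary.  The exceptional classes $e$ agree up to
  sign, since they generate $H_2$.  Now use the blow-up formula
  \cite{Ozsvath-Szabo}: the $\Spinc$ structures with
  $\langle c_1,e\rangle=1$ contribute the map of the original
  cobordism, and so do those with $\langle c_1,e\rangle=-1$.  The
  formula holds for sutured cobordisms by the same count of two
  triangles in a genus one summand of the triple diagram, which we
  attach next to the sutures.
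\end{proof}

\subsection*{Obstructions from Legendrian graphs}

Let $\Gamma^+$ be a connected Legendrian graph whose ribbon $F$ has
connected boundary.  Consider $F$ abstractly as a convex surface with
Legendrian boundary and a single dividing arc, which cuts off a
negative half-disk.  Its invariant neighborhood is a standard ball with
one contact 1-handle for each band of $F$, so it is a model for a
standard neighborhood $N(\Gamma^+)$.  We may therefore realize
$\partial F$ as a Legendrian knot $J\subset N(\Gamma^+)$ with $\tb=-1$,
bounding such a convex surface.  Cutting the exterior of $J$ along this
surface gives the exterior of $\Gamma^+$.  We fix one such realization
and call $J$ the \emph{boundary knot} of~$\Gamma^+$.

Now take, in a contact 3-sphere $(S^3,\xi)$, a possibly empty
Legendrian link $\Lambda$ and graphs $\Gamma_i^+$ as above, all
disjoint.  Let $\Gamma_i\subset\Gamma_i^+$ be connected subgraphs, and
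put
\[
X=\Lambda\cup\bigcup\Gamma_i,\qquad
X^+=\Lambda\cup\bigcup\Gamma_i^+,\qquad
X^\partial=\Lambda\cup\bigcup J_i .
\]
Restrictions of $\xi$ give gluing maps
\[
S(X^\partial)\xleftarrow{\ \iota\ }S(X^+)\xrightarrow{\ p\ }S(X).
\]
Suppose that a doubled concordance of the link $X^\partial$ is given.
By (F3), $\iota$ is an isomorphism onto a sum of $\Spinc$ summands, and
by Lemma~\ref{lemma:maps}(1), $f$ preserves this sum.  So we can define
\[
y(X)=p\,\iota^{-1}f\,\iota\big(\EH(X^+)\big)\in S(X).
\]
When there are no graphs, $y(\Lambda)=f(\EH(\Lambda))$.

The \emph{$\Lambda$-degree} of a $\Spinc$ structure on any of these
three exteriors is the image in $H_1(S^3-\Lambda)$ of its difference
from the $\Spinc$ structure of~$\xi$.

\begin{proposition}
  \label{proposition:y}
  The class $y(X)$ has $\Lambda$-degree zero.  If $X'\ne\emptyset$ is
  obtained by deleting components of $X$, then the gluing map
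  $S(X)\to S(X')$ takes $y(X)$ to $y(X')$.
\end{proposition}

\begin{proof}
  The maps $p$, $\iota$ and $f$ preserve the $\Lambda$-degree, which
  gives the first claim.  Filling in the deleted components gives
  gluing maps out of $S(X)$, $S(X^+)$ and $S(X^\partial)$.  They
  commute with $p$ and $\iota$ by the composition law, and with $f$ by
  Lemma~\ref{lemma:maps}(2).  They also preserve $\EH$.  The second
  claim follows because $\iota$ is injective for~$X'$.
\end{proof}

Let $\xi_1$ be the contact structure on $S^3$ supported by the negative
Hopf band.  The two halves of this open book are standard neighborhoods
of Legendrian unknots with $\tb=1$.  In particular $\xi_1$ is
overtwisted.  Let $b$ be one of these unknots.  Its exterior is a
standard neighborhood of the other, so $S(b)\cong\Z_2$ is generated
by~$\EH(b)$.

\begin{lemma}
  \label{lemma:unknot}
  Let $Z\subset(S^3,\xi_1)$ be a Legendrian knot or graph whose
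  exterior is obtained from a standard neighborhood of $b$ by attaching
  contact 1-handles.  Then the gluing maps $S(Z\cup b)\to S(Z)$ and
  $S(Z\cup b)\to S(b)$ have the same kernel.
\end{lemma}

\begin{proof}
  Both targets are $\Z_2$ by (F1), and we show that the two linear
  functionals are equal.  The exterior of $Z\cup b$ is an invariant
  collar $A\times S^1$ of $\partial N(b)$ with contact 1-handles
  attached, where $S^1$ is the direction of the dividing curves.  By
  (F2) and (F4), $S(Z\cup b)$ is spanned by the classes of the contact
  structures obtained by replacing $\xi_1$ on the collar with an
  $S^1$-invariant structure.  Fix one, with dividing set
  $\delta\subset A$.

  Each of the two solid tori complementary to the collar is
  $D^2\times S^1$, with the $S^1$-invariant structure given by one arc
  in $D^2$.  Up to contact 1-handles, the two functionals evaluate to
  the classes obtained by capping off one or the other boundary circle
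  of $A$ with this disk.

  If $\delta$ consists of two arcs joining the boundary circles, either
  capping gives a disk with one arc, and both values are $1$.
  Otherwise $\delta$ contains a contractible circle, or contains for
  each boundary circle an arc with both ends on it.  Then either
  capping gives a disk with a closed dividing curve.  The resulting
  structures are overtwisted by Giroux's criterion, and both values
  are~$0$.
\end{proof}

\begin{lemma}
  \label{lemma:link}
  Let $\ell_1$ be a Legendrian link with zero linking numbers whose
  components have $\tb=\pm2$.  Let $\ell\subset N(\ell_1)$ be obtained
  by stabilizing each component once.  Let $G$ be a Legendrian graph
  whose exterior is $N(\ell_1)$ with contact 1-handles attached.  Then
  $S(G\cup\ell)$ has dimension at most one in each $\ell$-degree.
\end{lemma}

\begin{proof}
  By (F2) we may remove the 1-handles.  There remains, for each
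  component, a thickened torus with sutures of slopes $t$ and $t-1$,
  where $t=\pm2$.  The group $S(G\cup\ell)$ is the tensor product of
  the groups of these pieces.

  The classes $\gamma$ and $\gamma'$ of the two slopes meet once, so
  each piece is the exterior of a Hopf link with meridional sutures.
  Its Floer homology has four generators, in $\Spinc$ structures which
  differ from one of them by $0$, $\gamma$, $\gamma'$ and
  $\gamma+\gamma'$.  As the linking numbers vanish, these classes map
  to $0$, $t\mu$, $(t-1)\mu$ and $(2t-1)\mu$ in $H_1(S^3-\ell)$, where
  $\mu$ is the meridian of the component.  These four elements are
  distinct, and the meridians of the components are independent.
\end{proof}

\section{Examples}
\label{section:examples}

Let $T$ be the positive untwisted Whitehead double of the right-handed
trefoil, and let $D$ be the positive untwisted Whitehead double of $T$.
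The knot $T$ is topologically slice \cite{Freedman-Quinn}.  The genus
one knot $D$ has a Legendrian representative in a Darboux ball with
$\tb=1$ \cite{Rudolph}.  Stabilizing it, we fix one with $\tb=0$ and
$\rot=1$.  Its Legendrian push-offs are zero-framed parallel copies
of~$D$.

We will join Legendrian knots of linking number zero by Legendrian band
sums, which can be performed along a Legendrian approximation of any
given arc.  Under this operation $\rot$ and $\tb+1$ are additive.

We also use the following device.  Suppose a ball meets a link in a
bunch of parallel unknotted strands.  Identify the exterior of the
bunch in the ball with the exterior of one component of the Bing double
of $T$, matching meridians and longitudes.  The other component becomes
a knot $C$ in the ball, which we call a \emph{switch} for the bunch.

\begin{enumerate}
\item[(S1)] $C$ is unknotted in the ball.  For a suitable sign,
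  $(\pm1)$-surgery on $C$ ties $D$ into the bunch with zero framing.
\item[(S2)] The union of the link and $C$ is topologically concordant
  to the split union of the link and an unknot.
\end{enumerate}

For (S1), recall that $(\pm1)$-surgery on one component of a Bing
double turns the other into an untwisted Whitehead double.  For (S2),
replacing $T$ by the unknot turns $C$ into a split unknot.  So the two
links in (S2) are satellites with the same pattern, and with companions
$T$ and the unknot.

\subsection{A Legendrian link containing the given knot}

We first put a contact class which detects the genus of $K$ into the
fixed contact structure $\xi_1$, at the cost of two more components.

\begin{proposition}
  \label{proposition:ell}
  Let $K$ be a knot of genus $g>0$.  There are Legendrian links
  $\ell_1$ and $\ell$ in $(S^3,\xi_1)$ with the following properties:
  \begin{enumerate}
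  \item The components of $\ell_1$ have $\tb=\pm2$, and $\ell$ is
    obtained by stabilizing each of them once.
  \item As a smooth link, $\ell$ is the split union of $K$ and a link
    $B$, which is obtained from a two-component unlink $B^0$ by tying
    $D$ into a bunch of strands.
  \item If a doubled concordance of $\ell$ satisfies
    $f(\EH(\ell))=\EH(\ell)$, then its map $f$ for $K$, with slope
    $-2$, is nonzero in grading $2g+1$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Give the exterior of $K$ slope $-2$ and decompose it along a minimal
  genus Seifert surface.  The result is the complementary sutured
  manifold of that surface, which is taut.  By (F3), the exterior has a
  contact structure with $\EH\ne0$ in which the dividing set of the
  surface cuts off two half-disks.  Fill in a standard neighborhood of
  a Legendrian knot.  With a suitable coorientation, this makes $K$
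  Legendrian in a contact structure $\xi_K$ on $S^3$, with
  \[
  \tb(K)=-2,\qquad \rot(K)=2g+1,\qquad \EH(K)\ne0.
  \]

  Let $r$ be an odd integer, to be chosen below.  In a Darboux ball
  away from the Seifert surface, take $|r|$ circles bounding parallel
  disks, and connect consecutive ones by arcs missing the interiors of
  the disks.  Band sum along these arcs gives an unknot.  Now tie $D$
  into the circles as one bunch, realize them as Legendrian push-offs
  of $D$, and take Legendrian band sums along the arcs.  The result has
  $\tb=|r|-1$ and $\rot=|r|$.  Stabilize it $(|r|-1)/2$ times with each
  sign, and reverse it if $r<0$.  This gives a knot $P$ with $\tb=0$
  and $\rot=r$.

  Let $B=B_1\cup B_2$ consist of $P$ and an oppositely oriented
  push-off, each stabilized positively twice.  Then $B$ has the form
  required in (2) and bounds an annulus.  Its components have $\tb=-2$
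  and rotation numbers $2+r$ and $2-r$.  Put $\ell_0=K\cup B$, and let
  $\Sigma$ be the union of the Seifert surface and the annulus.  The
  total rotation number of $\ell_0$ is $2g+5=-\chi(\Sigma)+6$.  Hence
  $\EH(\ell_0)$ lies in the top grading.

  To \emph{twist} a component, attach the positive slices
  $-2\to\infty\to2$ to the exterior, and then fill in a standard
  neighborhood of a Legendrian knot with $\tb=2$.  The smooth link is
  unchanged.  Since the two slices have the same sign, they form a
  universally tight layer \cite{Honda}.  So the new solid torus is a
  rotationally symmetric tube in which the planes turn by $\pi$ more
  than in the old one.  In other words, twisting is a half Lutz twist
  along a transverse push-off of the component.  Such a twist changes
  the Hopf invariant of the plane field by the self-linking number of
  the push-off, up to a universal sign \cite[Section~4.3]{Geiges}.

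  For $K$ this self-linking number is odd.  For $B_1$ it is
  $-2\pm(2+r)$, with a sign independent of $r$, and so it takes every
  odd value as $r$ varies.  Twist $B_1$, and also twist $K$ if parity
  requires it.  For a suitable $r$ we obtain an overtwisted contact
  structure homotopic to $\xi_1$ as a plane field.  By Eliashberg's
  classification \cite{Eliashberg} it is isotopic to $\xi_1$, and we
  identify the two.

  Let $\ell_1$ be the resulting Legendrian link.  Define $\ell$ by
  attaching one more positive slice, $-2\to-3$ or $2\to1$, at each
  component.  These are stabilizations, so (1) and (2) hold.

  The exterior of $\ell$ is obtained from that of $\ell_0$ by attaching
  positive slices.  By Lemma~\ref{lemma:slices}, the gluing map
  $S(\ell_0)\to S(\ell)$ is injective in the top grading.  It commutes
  with $f$ and takes $\EH(\ell_0)$ to $\EH(\ell)$.  Since $f$ preserves
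  the grading, the hypothesis of (3) implies that $f$ fixes
  $\EH(\ell_0)$.  Filling in $B$ with $\xi_K$, we find that $f$ fixes
  the nonzero class $\EH(K)$, which has grading $2g+1$.
\end{proof}

\subsection{Topologically split examples}

Theorem~\ref{theorem:main} is trivial for the unknot, so let $K$ have
genus $g>0$.  Take $\ell_1$ and $\ell$ from
Proposition~\ref{proposition:ell}.  Let $C'$ be a switch for the bunch
of $B^0$.  We regard $(S^3,\ell)$ as the result of surgery on $C'$ in
the exterior of the split link $K\cup B^0$, and write $c$ for the core
of the surgery solid torus.

Make the unknot $b$ of Section~\ref{section:obstructions} disjoint from
$\ell_1$.  Choose a contact cell decomposition of $(S^3,\xi_1)$ whose
1-skeleton contains $\ell_1\cup b$.  The exterior of this 1-skeleton is
a standard neighborhood of a connected Legendrian graph $G$
\cite{Giroux}.  Thus the exterior of $G$ is obtained from $N(b)$, and
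also from $N(\ell_1)$, by attaching contact 1-handles.  Both
Lemma~\ref{lemma:unknot} and Lemma~\ref{lemma:link} apply to~$G$.

Perturb $c$ off $G\cup b$.  Let $V$ be a thin standard neighborhood of
$b$, and let $m$ be a meridian of $b$ just outside $V$.  We may assume
that $V$ and the meridian disk bounded by $m$ miss
$G\cup N(\ell_1)\cup c$.

Next we enlarge $b$ and $G$.  Let $e_0=b$, and let $e_1,\ldots,e_k$ be
the edges of $G$ outside a maximal tree.  Near an interior point of
$e_j$, take a small Legendrian unknot $u_j$ with $\tb=-1$ whose front
rests on top of the front of $e_j$.  It meets $e_j$ in one point, where
the two cross transversely in the contact plane, and it bounds a small
disk otherwise disjoint from $b\cup G$.

In a small Darboux ball in $V-b$, take $k+1$ circles bounding parallel
disks.  Join the $j$th circle to $u_j$ by an arc, for $0\le j\le k$.
Choose the arcs disjoint, with interiors missing the parallel disks,
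the small disks, and $b\cup G\cup m\cup N(\ell_1)\cup c$.  Keep $u_0$
and its arc inside $V$.  Tie $D$ into the circles as one bunch, realize
them as Legendrian push-offs of $D$, and take the Legendrian band sum
of the $j$th circle with $u_j$.  We obtain loops $u_j^+$ with
$\tb=-1+0+1=0$.  Put
\[
b^+=b\cup u_0^+\subset V,\qquad G^+=G\cup u_1^+\cup\cdots\cup u_k^+ .
\]

\begin{lemma}
  \label{lemma:disks}
  The ribbons of $b^+$ and $G^+$ have connected boundary.  If $D$ is
  untied from the loops $u_j^+$, their boundaries become knots $J_b^0$
  and $J_G^0$ which bound disjoint disks missing $m\cup\ell\cup c$.
\end{lemma}

\begin{proof}
  After untying, the loops bound disjoint disks, each made of a
  parallel disk, a band and a small disk.  Their interiors miss the
  graphs.  The ribbon framing of each loop is zero, so we can compress
  the ribbons along these disks.

  The ribbon of $G^+$ has Euler characteristic $1-2k$.  It stays
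  connected when cut along its $k$ loops, because the maximal tree is
  not cut.  The compressed surface is therefore connected and has Euler
  characteristic $1$, so it is a disk.  The same argument applies to
  $b^+$.  Neither untying nor compressing changes the number of
  boundary components.
\end{proof}

Let $J_b$ and $J_G$ be the boundary knots of $b^+$ and $G^+$, and put
\[
L^*=\ell\cup m\cup J_b\cup J_G .
\]
Let $C$ be a switch for the bunch of strands of $J_b^0\cup J_G^0$ from
which $D$ was untied.  The link $m\cup J_b^0\cup J_G^0\cup C$, the
disks of Lemma~\ref{lemma:disks}, the disk of $m$ and the ball of $C$
all miss $\ell\cup c$.  We may therefore view them in the exterior of
$K\cup B^0\cup C'$.  Our example is the eight-component link
\[
L=K\cup B^0\cup C'\cup m\cup J_b^0\cup J_G^0\cup C .
\]
By (S1), surgery on the two switches turns $L$ into~$L^*$.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
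  Each component other than $K$ bounds a disk, which gives~(1).

  For (2), first split off $C$ by (S2).  Then $J_b^0$ and $J_G^0$ split
  off as unknots by Lemma~\ref{lemma:disks}, and after that so does
  $m$.  What remains is $K\cup B^0\cup C'$, and (S2) applied to $C'$
  finishes the argument.

  For (3), suppose that $L$ is smoothly concordant to a link with first
  component $K'$.  Double the concordance and perform surgery along the
  annuli of $C$ and $C'$.  The coefficients are $\pm1$ and the switches
  have linking number zero, so the ambient manifold remains a homology
  cobordism.  We obtain a doubled concordance of $L^*$.  It defines the
  classes $y$ of Section~\ref{section:obstructions}, where $b$ and $G$
  are treated as subgraphs of $b^+$ and $G^+$, while $m$ and $\ell$ are
  treated as links.  We apply Proposition~\ref{proposition:y} to
  $m\cup b$, $b\cup G$ and $G\cup\ell$ in turn.

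  The curve $m$ is a core of the solid torus complementary to $V$.  So
  there is a contact structure, isotopic to $\xi_1$ relative to $V$, in
  which $m$ is Legendrian with $\tb=1$ and its exterior is a standard
  neighborhood of $b$.  We use this structure for $m\cup b$.  Since
  $b^+\subset V$, it defines the same class $y(b)$ as $\xi_1$ does.  By
  Lemma~\ref{lemma:maps}(3),
  \[
  y(m)=f(\EH(m))\ne0 .
  \]
  The class $y(m\cup b)$ maps to both $y(m)$ and $y(b)$.  Hence
  $y(b)\ne0$, by Lemma~\ref{lemma:unknot} with $Z=m$.

  From now on we use $\xi_1$.  The class $y(b\cup G)$ maps to both
  $y(b)$ and $y(G)$.  Hence $y(G)\ne0$, by Lemma~\ref{lemma:unknot}
  with $Z=G$.

  The classes $y(G\cup\ell)$ and $\EH(G\cup\ell)$ are nonzero, since
  they map to $y(G)$ and $\EH(G)$.  Both have $\ell$-degree zero, so
  they are equal by Lemma~\ref{lemma:link}.  Filling in $G$, we obtain
  \[
  f(\EH(\ell))=y(\ell)=\EH(\ell).
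  \]
  By Proposition~\ref{proposition:ell}(3), the map $f$ for $K$, with
  slope $-2$, is nonzero in grading $2g+1$.

  The sublink $K\cup C\cup C'$ is the split union of $K$ and an unlink.
  Applying Lemma~\ref{lemma:maps}(4) twice, we see that the map for $K$
  of the original doubled concordance is also nonzero in grading
  $2g+1$.  This map factors through the Floer homology of the exterior
  of $K'$ with slope $-2$, by maps which preserve the grading.  Now
  \eqref{equation:adjunction} gives $2g+1\le 2g(K')+1$.
\end{proof}

\section{Links with all components prescribed}
\label{section:all}

We combine $n$ of the links just constructed, so that each can be
recovered from a sublink without interference from the others.

\begin{proof}[Proof of Theorem~\ref{theorem:all}]
  Index the knots by $\Z_n$, and put
  \[
  E_i=i+\{0,1,4,9,15,22,32,34\}\subset\Z_n .
  \]
  The $28$ positive differences of the eight listed integers are
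  distinct and at most $34$.  Since $n\ge69$, the $56$ signed
  differences are distinct modulo $n$.  Hence $|E_i\cap E_j|\le1$ for
  $i\ne j$.

  Let $L_i$ be the link given by Theorem~\ref{theorem:main} for $K_i$.
  Label its components by $E_i$, with $K_i$ labeled $i$.  Place the
  $L_i$ in disjoint balls $\beta_i$, and take an unlink
  $O_1\cup\cdots\cup O_n$ outside them.  Join $O_j$ by a band to each
  of the eight components labeled $j$, respecting orientations.  We
  require that the bands be disjoint, and that a band ending in
  $\beta_i$ cross $\partial\beta_i$ once and miss the other balls.  Let
  $L$ be the resulting link.  Its $j$th component is the connected sum
  of $K_j$ and unknots, which proves~(1).

  For (2), cut all the bands, apply the topological concordances of the
  $L_i$, and cap off every component except the $K_j$ with a disk.  The
  surface traced out by the $j$th component is connected and planar
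  with two boundary circles.  So we have a topological concordance to
  the split union of the~$K_j$.

  For (3), fix $i$ and restrict a given smooth concordance to the
  sublink indexed by $E_i$.  Each ball $\beta_j$ with $j\ne i$ meets at
  most one component of this sublink, and so can be shrunk back along
  its band.  The sublink is therefore $L_i$ with a local knot $K_j$
  tied in the component labeled $j$, for each $j\in E_i-\{i\}$.  As in
  \cite{Davis-Park}, tie the concordance inverse $-K_j$ along the
  annulus of each such component.  Since $K_j\#-K_j$ is smoothly slice,
  this yields a smooth concordance from $L_i$ to a link whose component
  labeled $i$ is still $K_i'$.  By Theorem~\ref{theorem:main},
  $g(K_i')\ge g(K_i)$.
\end{proof}

The remaining question concerns the number of components: does
Theorem~\ref{theorem:all} hold for every $n\ge2$?  We have not been
able to decide this.  It is false for $n=1$, as any nontrivial slice
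knot shows.

\end{document}
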